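\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dimL}{\dim_\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

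\title{The flat bands of the Landau Hamiltonian with periodic Aharonov--Bohm solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic array of Aharonov--Bohm solenoids removes states from each Landau
level of a planar electron. Suppose that a period cell contains \(N\) solenoids
and \(m\) flux quanta in total. Mine and Nomura proved that the \(n\)th Landau
level remains an eigenvalue when \(m>nN\), and that this condition is necessary
for the lowest level. We determine the whole point spectrum. For every \(n\), the
\(n\)th level is an eigenvalue if and only if \(m>nN\). It then carries exactly
\(m-nN\) states per cell, and there are no other eigenvalues. The positions and
strengths of the solenoids are arbitrary, and \(m\) may be irrational. For
rational \(m\), the rest of the spectrum is absolutely continuous. The number
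\(m-nN\) is the index of a Cauchy--Riemann problem. To show that this index
accounts for all eigenfunctions, we pass to large complex momentum. A solution
then has a holomorphic and an antiholomorphic part, and we compute their
coupling at a solenoid for every Taylor coefficient.
\end{abstract}

\section{Introduction}

An Aharonov--Bohm solenoid \cite{AB} is a magnetic flux tube of zero width.
Arrays of such tubes model, for example, an electron gas covered by a type-II
superconductor (see \cite[Sec.~2]{GS}). In a uniform background field \(b>0\), a
spinless electron in such an array has the Hamiltonian
\begin{equation}\label{eq:intro-H}
 H_0=(-\ii\nabla-A)^2,\qquad
 \operatorname{curl}A=b+2\pi\sum_{p\in P}\alpha_p\delta_p ,
\end{equation}
on \(L^2(\R^2)\), with the Friedrichs boundary condition at each solenoid. The
set \(P\) and the fluxes \(\alpha_p\) are periodic with respect to a lattice
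\(\Lambda\) with cell \(\Omega\). Integer fluxes can be gauged away, so we take
\(0<\alpha_p<1\). Two numbers govern the problem:
\begin{equation}\label{eq:mN}
 N=\#(P/\Lambda),\qquad
 m=\frac{b|\Omega|}{2\pi}+\sum_{p\in P/\Lambda}\alpha_p .
\end{equation}

Without solenoids, the spectrum consists of the Landau levels \(E_n=(2n-1)b\),
\(n\geq1\). A single solenoid creates \(n\) states between \(E_n\) and
\(E_{n+1}\) \cite{Nambu,Mine}. In an array, one expects these states to broaden
into bands, and the high Landau levels to be used up. Mine and Nomura \cite{MN1}
gave a sufficient condition for \(E_n\) to remain an infinitely degenerate
eigenvalue, which in our notation is \(m>nN\). For \(n=1\) they proved that it
is necessary, and that the spectrum near \(E_1\) is absolutely continuous in the
threshold case. In \cite{MN2} they characterized the eigenfunctions at \(E_2\)
and treated the threshold case for that level. To our knowledge, the general
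question has remained open:
\begin{quote}
Is \(m>nN\) necessary for \(E_n\) to be an eigenvalue of \(H_0\), for every
\(n\)? Can \(H_0\) have an eigenvalue that is not a Landau level?
\end{quote}

Our first result answers both parts. Let \(\dimL\) denote the number of states
per cell, and write \(x_+=\max(x,0)\). Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro-main}
 \dimL\ker(H_0-E)=
 \begin{cases}
  (m-nN)_+,&E=E_n,\\
  0,&E\notin\{E_1,E_2,\dots\}.
 \end{cases}
\end{equation}
It also identifies all the eigenfunctions. They are obtained by applying the
raising operator \(n-1\) times to holomorphic zero modes that vanish to order
\(n\) on \(P\). The zero modes have density \(m\), and the vanishing conditions
have density \(nN\). For rational \(m\), the remaining spectrum is absolutely
continuous (Corollary~\ref{cor:ac}). This includes every threshold case
\(m=nN\).

Our second result, Theorem~\ref{thm:upper}, is the upper bound in
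\eqref{eq:intro-main} in a more general form. The bound still holds after adding
any smooth periodic potential that vanishes near the solenoids, however large it
is elsewhere. For the proof we conjugate by \(\e^{Tz}\), where \(z\) is the
complex coordinate, and let \(T\to\infty\). A solution is then close to a
holomorphic zero mode. At a solenoid of flux \(\alpha\), the \(j\)th Taylor
coefficient of this zero mode produces an antiholomorphic wave, with coupling
proportional to
\[
 T^{2\alpha-1-4j}\,(E_1-E)(E_2-E)\cdots(E_j-E).
\]
A residue identity forces the Taylor coefficients to vanish one after another,
for as long as these couplings are nonzero. This can stop short of exhausting
the zero modes only at a Landau level.

We now describe related work and the origin of the tools. Holomorphic zero modes
go back to Aharonov and Casher \cite{AC} and, for periodic fields, to Dubrovin
and Novikov \cite{DN}. Geyler and \v S\v tov\'\i\v cek \cite{GS} constructed them
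for arrays of solenoids. The lower bound in \eqref{eq:intro-main} is in substance
that of \cite{MN1}, and our contribution is the upper bound. For periodic
zero-range potentials in a uniform field, an explicit resolvent formula is
available \cite{Geyler}. For the Landau Hamiltonian with a regular periodic
potential and rational flux, absolute continuity is known for generic potentials
\cite{Klopp,Danilov}.

Complex momentum was introduced by Thomas \cite{Thomas}. Birman and Suslina
\cite{BS} combined it with the Cauchy--Riemann factorization to treat regular
planar fields of zero mean. To allow irrational flux, we replace Floquet theory
by the subharmonicity of the Fuglede--Kadison determinant, due to Brown
\cite{Brown}. The resulting Lemma~\ref{lem:twist} is an analogue of L\"uck's
invariance of \(L^2\)-Betti numbers under twisting \cite{Luck}. The decay of
Cauchy transforms composed with a rapid oscillation is familiar from planar
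inverse problems \cite{Bukhgeim}.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the operator and states the theorems.
Section~\ref{sec:index} computes the index and constructs the flat bands.
Section~\ref{sec:upper} shows that there are no others. The local solutions
needed there are built in Appendix~\ref{app:local}.

\section{Model and main results}\label{sec:model}

We identify \(\R^2\) with \(\C\) and write \(\partial=\partial_z\),
\(\dbar=\partial_{\bar z}\). Inner products are linear in the first argument.
Let \(b,P,\alpha_p,N,m\) be as in \eqref{eq:intro-H}--\eqref{eq:mN}, with
\(1\leq N<\infty\), and put
\[
 \beta=b/2,\qquad \beta_0=\pi m/|\Omega|.
\]
The equation \(\Delta h=b+2\pi\sum_p\alpha_p\delta_p\) has a solution
\[
 h(z)=\tfrac12\beta_0|z|^2+\log\rho(z),
\]
where \(\rho\) is periodic, and is smooth and positive off \(P\). Near \(p\in P\),
it equals \(|z-p|^{\alpha_p}\) times a smooth positive function. We use the gauge
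\(A=(-\partial_yh,\partial_xh)\) and set
\[
 D=\e^{-h}\dbar\,\e^{h},\qquad D^\dagger=-\e^{h}\partial\,\e^{-h}.
\]
These operators always act on distributions on \(\C\setminus P\). There,
\[
 [D,D^\dagger]=\beta,\qquad (-\ii\nabla-A)^2=4D^\dagger D+b .
\]
Let \(\cQ\) be the closure of \(C_c^\infty(\C\setminus P)\) in the norm
\(\|u\|+\|Du\|\). Then
\begin{equation}\label{eq:ccr}
 \|D^\dagger u\|^2=\|Du\|^2+\beta\|u\|^2\qquad(u\in\cQ).
\end{equation}
The Friedrichs realization is \(H_0=4D^\dagger D+b\), with
\(\dom H_0=\{u\in\cQ:D^\dagger Du\in L^2\}\). We call a potential \(V\)
\emph{admissible} if it is real, smooth, \(\Lambda\)-periodic, and zero in a
neighborhood of \(P\). We write \(H_V=H_0+V\).

The magnetic translations
\[
 (M_\ell u)(z)=\e^{\ii\beta_0\Im(\bar\ell z)}u(z-\ell),\qquad \ell\in\Lambda,
\]
commute with \(D\), \(D^\dagger\) and \(H_V\). The words \emph{invariant} and
\emph{equivariant} refer to them. The bounded equivariant operators form a von
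Neumann algebra, with the faithful normal semifinite trace
\(\Tr B=\operatorname{tr}(1_\Omega B1_\Omega)\). The \emph{density}
\(\dimL\cK\) of a closed invariant subspace \(\cK\) is the trace of its
orthogonal projection. Thus \(\dimL\ker(H_V-E)\) is the jump at \(E\) of the
integrated density of states per cell. We use three standard facts.

\begin{lemma}[Properties of the density]\label{lem:dim}
Let \(\cK,\cK'\) be closed invariant subspaces.
\begin{enumerate}
\item \(\dimL\cK=0\) if and only if \(\cK=\{0\}\).
\item If \(B:\cK\to\cK'\) is bounded and equivariant, then
\(\dimL\cK=\dimL\ker B+\dimL\overline{B\cK}\).
\item If closed invariant subspaces of finite density decrease to \(\{0\}\),
then their densities tend to zero.
\end{enumerate}
\end{lemma}

Items (1) and (3) express faithfulness and normality of the trace. Item (2)
follows from the polar decomposition of \(B\).

The space of holomorphic zero modes is
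\[
 \cS=\{\e^{-h}F\in L^2(\C):F\text{ entire}\}.
\]
Let \(\cS_n\) be the subspace on which \(F\) vanishes to order at least \(n\) at
every point of \(P\).

\begin{theorem}[The point spectrum]\label{thm:main}
The eigenvalues of \(H_0\) are exactly the Landau levels \(E_n\) with \(nN<m\).
For every \(n\geq1\),
\[
 \ker(H_0-E_n)=(D^\dagger)^{n-1}\cS_n,\qquad
 \dimL\ker(H_0-E_n)=(m-nN)_+ .
\]
\end{theorem}

The main step is the following estimate.

\begin{theorem}[The index bounds every eigenspace]\label{thm:upper}
Let \(V\) be admissible, let \(n\geq1\), and let \(E\in\R\) be different from
\(E_1,\dots,E_{n-1}\). Then
\[
 \dimL\ker(H_V-E)\leq(m-nN)_+ .
\]
In particular, every eigenvalue of \(H_V\) is a Landau level \(E_n\) with
\(nN<m\).
\end{theorem}

The last assertion follows from the first, since \(n\) may be taken arbitrarily
large when \(E\) is not a Landau level.

\begin{corollary}[Absolute continuity at rational flux]\label{cor:ac}
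Let \(m\) be rational and let \(V\) be admissible. Then the spectrum of \(H_V\)
is purely absolutely continuous outside the finite set \(\{E_n:nN<m\}\).
\end{corollary}

\section{Flat bands from the index}\label{sec:index}

We begin with coordinates near a solenoid. Fix \(r_*\in(0,1/2)\) such that the
closed discs of radius \(2r_*\) about the points of \(P\) are disjoint and \(V\)
vanishes on them. On the disc about \(p\), write \(\zeta=z-p\). There
\(h=\alpha_p\log|\zeta|+\beta|\zeta|^2/2+\Re F_p\), with \(F_p\) holomorphic. The
function \(\omega_p=\e^{F_p-h}\) satisfies
\begin{equation}\label{eq:frame}
\begin{gathered}
 |\omega_p|=|\zeta|^{-\alpha_p}\e^{-\beta|\zeta|^2/2},\\
 D(\omega_pf)=\omega_p\dbar f,\qquad
 D^\dagger(\omega_pf)=\omega_p\bigl(-\partial+\alpha_p/\zeta+\beta\bar\zeta\bigr)f .
\end{gathered}
\end{equation}
Let \(\chi_1\in C_c^\infty(\{|\zeta|<1\})\) be real, radial, and equal to one for
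\(|\zeta|\leq1/2\). Put \(\chi_R(\zeta)=\chi_1(\zeta/R)\) and
\[
 \varphi_{p,j}=\chi_{r_*}(\zeta)\,\omega_p\,\zeta^j,\qquad p\in P,\ j\geq0 .
\]
These functions are mutually orthogonal, and \(M_\ell\varphi_{p,j}\) is a
unimodular multiple of \(\varphi_{p+\ell,j}\). Let \(I\) be a \(\Lambda\)-invariant
set of pairs \((p,j)\), with \(|I|<\infty\) pairs per cell. Through the functions
\(\varphi_{p,j}\), we regard \(\ell^2(I)\) as an invariant space of density
\(|I|\). We call \(I\) \emph{initial} if \((p,j)\in I\) implies \((p,j')\in I\)
for \(0\leq j'<j\).

Each \(s\in\cS\) has an expansion \(s=\omega_p\sum_{j\geq0}s_{p,j}\zeta^j\) near
\(p\). By the Cauchy estimates, \(\cS\) is closed and the equivariant map
\[
 R_I:\cS\to\ell^2(I),\qquad R_Is=(s_{p,j})_{(p,j)\in I},
\]
is bounded.

\begin{lemma}[The index count]\label{lem:index}
If \(I\) is initial, then \(\dimL\ker R_I=(m-|I|)_+\). In particular,
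\(\dimL\cS=m\). The map \(R_I\) is injective if \(|I|\geq m\), and has dense range
if \(|I|\leq m\).
\end{lemma}

\begin{proof}
Let \(d_p=\#\{j:(p,j)\in I\}\). The equation \(\Delta g=2\pi\sum d_p\delta_p\) has
a solution equal to \(\pi|I||z|^2/(2|\Omega|)\) plus a periodic function. Then
\(\e^g=|\sigma|\) for an entire function \(\sigma\), and \(\ker R_I\) consists of
the \(L^2\) functions \(\e^{-h}\sigma F\) with \(F\) entire. Write
\[
 \e^{-h}\sigma=a\,\e^{-\beta_1|z|^2/2},\qquad \beta_1=\pi(m-|I|)/|\Omega| .
\]
The function \(|a|\) is periodic, locally square integrable, and continuous and
positive off \(P\). On the disc about \(p\), the weight \(\e^{-\beta_1|z|^2/2}\) is
comparable to the modulus of a holomorphic function, uniformly in \(p\). Hence
the supremum of \(\e^{-\beta_1|z|^2/2}|F|\) on \(|\zeta|\leq r_*\) is bounded by a
constant times its \(L^2\) norm on \(r_*<|\zeta|<2r_*\). It follows that
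multiplication by \(a\) is an isomorphism from
\[
 \mathcal F=\{\e^{-\beta_1|z|^2/2}F\in L^2:F\text{ entire}\}
\]
onto \(\ker R_I\).

If \(\beta_1\leq0\), then \(\mathcal F=\{0\}\). If \(\beta_1>0\), then
\(\mathcal F\) is a lowest Landau level. Its projection kernel equals
\(\beta_1/\pi\) on the diagonal, so its density is \(m-|I|\). Let \(M'_\ell\) be
the magnetic translations with \(\beta_1\) in place of \(\beta_0\). The weighted
shifts \(M_\ell a\) and \(aM'_\ell\) send \(\e^{-\beta_1|z|^2/2}\) to two elements
of \(\cS\) with the same modulus, so they differ by a constant phase. The
isomorphism therefore preserves density. The last assertion follows from
Lemma~\ref{lem:dim}.
\end{proof}

We shall use weighted Sobolev spaces of Kondrat'ev type. Let
\(r(z)=\min(1,\operatorname{dist}(z,P))\). For an integer \(i\geq0\), let \(X_i\)
be the space of functions with
\[
 \|g\|_i^2=\sum_{k=0}^i\ \sum_{D_1,\dots,D_k\in\{D,D^\dagger\}}
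 \|r^{k-i}D_1\cdots D_kg\|^2<\infty .
\]
Cutting off near \(P\) and near infinity, and then mollifying, shows that
\(C_c^\infty(\C\setminus P)\) is dense in \(X_i\). In particular
\(X_1\subset\cQ\). We also have
\begin{equation}\label{eq:elliptic}
 \|\psi\|_{i+1}\leq C_i\bigl(\|D\psi\|_i+\|r^{-i-1}\psi\|\bigr)
\end{equation}
whenever the right side is finite. To see this, cover \(\C\setminus P\) with
bounded overlap by discs of radius comparable to \(r\). Move each disc to a
fixed cell by a magnetic translation and rescale it to unit size. The rescaled
operators \(D\) have uniformly smooth coefficients, so the interior elliptic
estimates can be summed.

The next statement is the construction of \cite{MN1}.

\begin{proposition}[Eigenfunctions at the Landau levels]\label{prop:lower}
The map \((D^\dagger)^{n-1}\) is a nonzero multiple of an isometry from \(\cS_n\)
into \(\ker(H_0-E_n)\).
\end{proposition}

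\begin{proof}
Let \(s\in\cS_n\). The Cauchy estimates give \(r^{-n}s\in L^2\), so \(s\in X_n\)
by \eqref{eq:elliptic}. Hence \(u_k=(D^\dagger)^ks\) lies in \(X_1\subset\cQ\) for
\(k\leq n-1\). The commutation relation gives \(D^\dagger Du_k=k\beta u_k\).
Therefore \(u_k\in\dom H_0\) and \(H_0u_k=E_{k+1}u_k\). By \eqref{eq:ccr},
\(\|u_{k+1}\|^2=(k+1)\beta\|u_k\|^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:index} and Proposition~\ref{prop:lower},
\((D^\dagger)^{n-1}\cS_n\) is a closed invariant subspace of \(\ker(H_0-E_n)\) of
density \((m-nN)_+\). By Theorem~\ref{thm:upper}, its orthogonal complement in
the eigenspace has density zero, and so is trivial. The same theorem excludes
all other eigenvalues.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}, assuming Theorem~\ref{thm:upper}]
On a sublattice with integer flux, the magnetic translations commute. The
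Floquet transform then represents \(H_V\) as a direct integral of self-adjoint
operators on a torus. Their forms have a common domain and are polynomial in the
quasimomentum. The form domain embeds compactly in \(L^2\). Indeed, Rellich's
theorem applies away from \(P\), and the inequality
\(|\nabla|u||\leq|(-\ii\nabla-A)u|\) gives an \(L^4\) bound that prevents
concentration at \(P\). A direct integral of self-adjoint operators whose
resolvents are compact and real analytic in the parameter has no singular
continuous spectrum \cite{FS}. Theorem~\ref{thm:upper} locates the point
spectrum.
\end{proof}

\section{Complex momentum and absence of other flat bands}\label{sec:upper}

Fix \(V\), \(n\) and \(E\) as in Theorem~\ref{thm:upper}, and set
\[
 \mu=\tfrac14(E-b-V),\qquad L=D^\dagger D-\mu=\tfrac14(H_V-E).
\]
Near \(P\), the function \(\mu\) equals the constant \(\mu_0=(E-b)/4\). For real
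\(T\) we have \(\e^{Tz}L\e^{-Tz}=L+TD\). Define the closed invariant subspace
\[
 \cK_T=\{u\in\dom H_0:(D^\dagger+T)Du=\mu u\}.
\]
Our goal is to bound the density of \(\cK_0\). The first lemma lets us take
\(T\) large.

\begin{lemma}[The density does not depend on the momentum]\label{lem:twist}
The number \(\dimL\cK_T\) is finite and independent of \(T\in\R\).
\end{lemma}

\begin{proof}
For \(t\in\C\), consider on \(\dom H_0\) the operator
\[
 L(t)=\e^{t\Re z}L\e^{-t\Re z}=L+\tfrac t2(D-D^\dagger)-\tfrac{t^2}4 .
\]
Conjugation by a plane wave preserves equivariance and the trace. Such
conjugations take \(L(t)\) to \(L(\Re t)\), and \(L(T)\) to \(L+TD\). It therefore
suffices to study \(d(t)=\dimL\ker L(t)\) for real \(t\).

Fix \(t_0>0\). By \eqref{eq:ccr}, \(L(t)-L\) has relative bound zero with respect
to \(L\). So for large \(M\), both \(L(t)+M\) and \(L(t)+2M\) are invertible for
\(|t|<t_0\). Moreover \((L(t)+M)^{-1}=(L+M)^{-1}B(t)\), with \(B(t)\) bounded,
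equivariant and holomorphic. The diamagnetic inequality
\(|\e^{-sH_0}f|\leq\e^{s\Delta}|f|\), \(s>0\), holds for the Friedrichs
realization \cite{MOR}. Since the kernel of \((1-\Delta)^{-1}\) is square
integrable in the plane, it gives \(\Tr(L+M)^{-2}<\infty\). Put
\[
 K(t)=1-M^2(L(t)+M)^{-2}=L(t)(L(t)+2M)(L(t)+M)^{-2}.
\]
Then \(\ker K(t)=\ker L(t)\), and \(K(t)-1\) is holomorphic both in operator norm
and in the norm \(\Tr|\cdot|\).

For \(0<\varepsilon<1/2\), define
\[
 F_\varepsilon(t)=\Tr\log\frac{\varepsilon+K(t)^*K(t)}{1+\varepsilon}.
\]
Differentiate twice and use
\(1-K(\varepsilon+K^*K)^{-1}K^*=\varepsilon(\varepsilon+KK^*)^{-1}\). This gives
\[
 \partial_t\partial_{\bar t}F_\varepsilon
 =\varepsilon\Tr\bigl[(\varepsilon+K^*K)^{-1}K'^*(\varepsilon+KK^*)^{-1}K'\bigr]\geq0 .
\]
As \(F_\varepsilon\) depends only on \(\Re t\), it is convex on \((-t_0,t_0)\).
The functions \(\log\frac{\varepsilon+x}{1+\varepsilon}\big/\log\varepsilon\) are
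bounded by \(C|x-1|\) on \(x\geq0\), and tend to the indicator of \(\{0\}\) as
\(\varepsilon\to0\). By dominated convergence,
\(F_\varepsilon(t)/\log\varepsilon\to d(t)<\infty\). Since
\(\log\varepsilon<0\) and \(t_0\) is arbitrary, \(d\) is concave on \(\R\). A
nonnegative concave function on \(\R\) is constant.
\end{proof}

Rotate the plane so that \(\Lambda\) has a real generator, and put
\[
 e_T(z)=\e^{T(z-\bar z)}.
\]
This unimodular function is \(\Lambda\)-periodic for all \(T\) in an arithmetic
progression through \(0\). By Dirichlet's simultaneous approximation theorem,
there is a sequence \(T\to+\infty\) along which
\begin{equation}\label{eq:phases}
 e_T\text{ is \(\Lambda\)-periodic},\qquad \sup_{p\in P}|e_T(p)-1|\to0 .
\end{equation}
From now on \(T\) is a large member of this sequence. All constants and
\(o(1)\) terms are uniform in \(u\in\cK_T\).

For \(u\in\cK_T\), set
\[
 v=\bar e_Tu,\qquad w=\bar e_TDu=(D-T)v .
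\]
The equation for \(u\) becomes
\begin{equation}\label{eq:w}
 D^\dagger w=\mu v .
\end{equation}
The slowly varying part of \(u\) is the holomorphic part of the solution, and
the slowly varying part of \(v\) is the antiholomorphic part. The next lemma
shows that the first one dominates. Let \(\Pi\) be the orthogonal projection onto
\(\cS\).

\begin{lemma}[The holomorphic part]\label{lem:leading}
There is \(c_0>0\) such that \(\|u-\Pi u\|\leq CT^{-c_0}\|u\|\) for all
\(u\in\cK_T\).
\end{lemma}

\begin{proof}
\emph{Step 1: a right inverse of \(D\).} Let \(G\) have the integral kernel
\[
 G(z,y)=\frac{\e^{h(y)-h(z)+\beta_0\bar y(z-y)}}{\pi(z-y)}
 =\frac{\rho(y)}{\rho(z)}\,
 \frac{\e^{-\beta_0|z-y|^2/2+\ii\beta_0\Im(z\bar y)}}{\pi(z-y)},\qquad z,y\in\C .
\]
Then \(\dbar(\e^hGf)=\e^hf\) on \(\C\), so \(DGf=f\). By Young's inequality, for
each finite \(q\geq2\) the \(L^q\) norms of \(\rho\,Gf\) over the cells have
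\(\ell^2\) norm at most \(C_q\|f\|\). Since \(\rho^{-1}\) is locally integrable to
some power greater than two, \(G\) is bounded on \(L^2\). We have
\(u-GDu\in\cS\) for \(u\in C_c^\infty(\C\setminus P)\), and hence for all
\(u\in\cQ\). Thus
\begin{equation}\label{eq:distance}
 \|u-\Pi u\|\leq\|Ge_Tw\| .
\end{equation}

Let \(f\in C_c^\infty(\C\setminus P)\). Then \(Gf/\omega_p\) is holomorphic near
\(p\). Its value at \(p\) is \(\ip f{g_p}\), where
\[
 \overline{g_p(y)}=
 \frac{\rho(y)\,\e^{-\beta_0|p-y|^2/2+\ii\beta_0\Im(p\bar y)}}{\pi c_p\,(p-y)},
 \qquad c_p=\lim_{z\to p}\rho\,\omega_p .
\]
The function \(\psi=Gf-\sum_p\ip f{g_p}\varphi_{p,0}\) belongs to
\(X_1\subset\cQ\), by \eqref{eq:elliptic}. So \eqref{eq:w} gives
\(\ip w{D\psi}=\ip{\mu v}\psi\). Since \(f\) is arbitrary, this means that
\begin{equation}\label{eq:w-split}
 w=\gamma+G^*(\mu v),\qquad \gamma=\sum_p\lambda_pg_p ,
\end{equation}
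where \(\lambda_p=\ip w{D\varphi_{p,0}}-\ip{\mu v}{\varphi_{p,0}}\) is square
summable. Put \(|\lambda|_T^2=\sum_pT^{-2\alpha_p}|\lambda_p|^2\).

\emph{Step 2: oscillatory integrals.} We claim that, for some \(c_0>0\),
\begin{gather}
 \Re\ip{e_T\gamma}\gamma\geq c|\lambda|_T^2,\label{eq:osc1}\\
 \|Ge_T\gamma\|+\|G\bar e_T\gamma\|\leq CT^{-c_0}|\lambda|_T,\qquad
 \|Ge_TG^*\|\leq CT^{-c_0}.\label{eq:osc2}
\end{gather}
In the products of kernels below, the linear phases combine so that their
derivatives are absorbed by the Gaussian factors.

Consider a function that is homogeneous of degree \(a>-2\) and smooth off the
origin, multiplied by a test function. Its Fourier transform is
\(O(|k|^{-2-a})\). Also, the Fourier transform of \(|\zeta|^{2\alpha-2}\) at a
frequency of length \(2T\) is \(\pi\Gamma(\alpha)\Gamma(1-\alpha)^{-1}T^{-2\alpha}\).
Near \(p\), the function \(|g_p|^2\) is \(\pi^{-2}|\zeta|^{2\alpha_p-2}\) times a
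smooth function equal to one at \(p\). For \(p\neq q\), the product
\(g_p\bar g_q\) has singularities of degree \(2\alpha_p-1\) at \(p\) and
\(2\alpha_q-1\) at \(q\). All other singularities have positive degree. A
partition of unity therefore gives
\[
 \Bigl|\ip{e_Tg_p}{g_q}
 -\delta_{pq}\frac{e_T(p)\Gamma(\alpha_p)}{\pi\Gamma(1-\alpha_p)}T^{-2\alpha_p}\Bigr|
 \leq C\bigl(T^{-1-2\alpha_p}+T^{-1-2\alpha_q}+T^{-2}\bigr)\e^{-c|p-q|^2}.
\]
The right side is \(o(T^{-\alpha_p-\alpha_q})\e^{-c|p-q|^2}\). The Schur test and
\eqref{eq:phases} now prove \eqref{eq:osc1}.

For \eqref{eq:osc2}, let \(Z\) be \(P\) together with at most two more points, and
let \(d_Z=\min(1,\operatorname{dist}(\cdot,Z))\). If \(|\phi|\leq\Phi\) and
\(|\nabla\phi|\leq\Phi/d_Z\), then
\begin{equation}\label{eq:ibp}
 \Bigl|\int e_T^{\pm1}\phi\Bigr|\leq CT^{-a}\int\Phi\,d_Z^{-a}\qquad(0\leq a\leq1).
\end{equation}
This follows by cutting off at distance \(1/T\) from \(Z\) and integrating by
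parts once outside. Apply \eqref{eq:ibp} to \(\phi=\rho(z)G(z,\cdot)g_p\), with
\(Z=P\cup\{z\}\) and
\[
 \Phi(y)=C\rho(y)^2|y-z|^{-1}|y-p|^{-1}\e^{-c|y-z|^2-c|y-p|^2}.
\]
Choose \(\alpha_p<a_p<\min(1,2\alpha_p)\). The negative local exponents in
\(\Phi\,d_Z^{-a_p}\) have sum greater than \(-2\), so
\[
 |G(e_T^{\pm1}g_p)(z)|\leq CT^{-a_p}\rho(z)^{-1}\e^{-c|z-p|^2}.
\]
Since \(\rho^{-1}\in L^2_{\rm loc}\), this proves the first part of
\eqref{eq:osc2}. In the same way, for small \(a>0\), the kernel of \(Ge_TG^*\) is
bounded by
\[
 CT^{-a}\rho(z)^{-1}\rho(z')^{-1}|z-z'|^{-a}\e^{-c|z-z'|^2}.
\]
For small \(a\), this is square integrable on each pair of cells, with Gaussian
decay in the distance between them. The second part follows.

\emph{Step 3: conclusion.} Test the equation for \(u\) against \(e_Tu\in\cQ\).
Because \((D+T)(e_Tu)=e_TDu\), we get \(\ip{Du}{e_TDu}=\ip{\mu u}{e_Tu}\). Hence
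\(|\ip{e_Tw}w|\leq C\|u\|^2\). Inserting \eqref{eq:w-split} and using
\eqref{eq:osc1}--\eqref{eq:osc2}, we find
\[
 c|\lambda|_T^2\leq C\|u\|^2+CT^{-c_0}|\lambda|_T\|u\| .
\]
So \(|\lambda|_T\leq C\|u\|\). The lemma follows from \eqref{eq:distance},
\eqref{eq:w-split} and \eqref{eq:osc2}.
\end{proof}

The antiholomorphic part may be smaller than \(u\) by a high power of \(T\), so
we must estimate it relative to its own size. Fix \(J=4n\), and define
\begin{equation}\label{eq:t}
 t_{p,j}=\ip v{D\varphi_{p,j}}\quad(p\in P,\ 0\leq j\leq J),\qquad
 \tau=\|t\|_{\ell^2}+T^{1-J}\|u\| .
\end{equation}
The numbers \(t_{p,j}\) play the role of the polar coefficients of the
antiholomorphic part. The map \(u\mapsto t\) is bounded, and it is equivariant by
\eqref{eq:phases}.

\begin{lemma}[The antiholomorphic part]\label{lem:dual}
For \(u\in\cK_T\),
\begin{gather}
 |\ip vg|\leq C\tau\|g\|_{J-1}\qquad(g\in X_{J-1}),\label{eq:weak}\\
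 \Bigl|\sum_{p\in P}\sum_{j=0}^Jt_{p,j}\,\overline{s_{p,j}}\Bigr|
 \leq CT^{-1}\tau\|s\|\qquad(s\in\cS).\label{eq:residue}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:w} reads \(D^\dagger(D-T)v=\mu v\). By density,
\begin{equation}\label{eq:gain}
 \ip v{D\psi}=T^{-1}\ip v{L\psi}\qquad(\psi\in X_2).
\end{equation}
Note also that \(L:X_{i+1}\to X_{i-1}\) is bounded for \(i\geq1\).

Let \(1\leq i\leq J\) and \(g\in C_c^\infty(\C\setminus P)\). We claim that
\begin{equation}\label{eq:decomp}
 Gg=\psi+\sum_p\sum_{j=0}^ic_{p,j}\varphi_{p,j},\qquad
 \|\psi\|_{i+1}+\|c\|_{\ell^2}\leq C\|g\|_i .
\end{equation}
On the disc \(|\zeta|<2r_*\) about \(p\), write \(g=\omega_pf\) and
\(\alpha=\alpha_p\). Set
\[
 F(\zeta)=\frac1\pi\int_{|y|<2r_*}\Bigl(\frac\zeta y\Bigr)^{i+1}
 \frac{f(y)}{\zeta-y}\,d^2y ,
\]
so that \(\dbar F=f\). The kernel \(|\zeta|^{-\alpha}|y|^{\alpha-1}|\zeta-y|^{-1}\)
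defines a bounded operator on \(L^2(\C)\). This is the Schur test with weight
\(|y|^{-1}\), which applies because \(0<\alpha<1\). Hence, with norms taken on the
disc,
\[
 \|r^{-i-1}\omega_pF\|\leq C\|r^{-i}g\| .
\]
The function \(Gg/\omega_p-F\) is holomorphic on the disc. Let \(c_{p,j}\) be its
Taylor coefficients, and let \(\psi\) be defined by \eqref{eq:decomp}. The Cauchy
estimates and the boundedness of \(G\) give
\(\|c\|_{\ell^2}+\|r^{-i-1}\psi\|\leq C\|g\|_i\). Now \eqref{eq:elliptic} proves
the claim.

Let \(\nu_i\) be the norm of the functional \(g\mapsto\ip vg\) on \(X_i\). Apply
\(D\) to \eqref{eq:decomp}, pair with \(v\), and use \eqref{eq:gain}. This gives
\[
 \nu_i\leq C\|t\|_{\ell^2}+CT^{-1}\nu_{i-1},\qquad \nu_0=\|u\| .
\]
Iteration yields \(\nu_{J-1}\leq C\tau\), which is \eqref{eq:weak}.

For \(s\in\cS\), let \(\psi=s-\sum_p\sum_{j\leq J}s_{p,j}\varphi_{p,j}\). Then
\(\|\psi\|_{J+1}\leq C\|s\|\) by \eqref{eq:elliptic}, and
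\(D\psi=-\sum s_{p,j}D\varphi_{p,j}\). So \eqref{eq:gain} and \eqref{eq:weak} give
\eqref{eq:residue}.
\end{proof}

It remains to relate the two parts at a solenoid. By \eqref{eq:frame},
\(L(\omega_pf)=\omega_p\cL f\), where
\[
 \cL=(-\partial+\alpha/\zeta+\beta\bar\zeta)\dbar-\mu_0,\qquad\alpha=\alpha_p .
\]
Define
\begin{equation}\label{eq:kappa}
 q_j=\prod_{k=0}^{j-1}(k\beta-\mu_0)=\prod_{k=1}^j\frac{E_k-E}4,\qquad
 \kappa=\frac{\Gamma(1-\alpha+j)}{\Gamma(\alpha-j)}\,q_j,\qquad
 \theta=2\alpha-1-4j .
\end{equation}
We write \(\kappa_{p,j}\) and \(\theta_{p,j}\) when \(\alpha=\alpha_p\). The
following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}[Local solutions]\label{lem:local}
Let \(0<\alpha<1\), \(0\leq j\leq J\), \(0<\delta<1/2\) and \(r_0=T^{-\delta}\).
For large \(T\) there is a function \(f\) on \(|\zeta|\leq r_0\) with the following
properties.
\begin{enumerate}
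\item It is a finite sum of terms \(|\zeta|^{2i}\zeta F(\zeta)\) and
\(|\zeta|^{2\alpha+2i}F(\bar\zeta)\), with integers \(i\geq0\) and entire \(F\).
\item \(|\cL f|\leq CT^{-J}\e^{T\Re\zeta}\).
\item On the annulus \(r_0/2\leq|\zeta|\leq r_0\),
\[
 f=\e^{T\zeta}\bigl(\zeta^j+T^{-1}f_1\bigr)
 +T^\theta\e^{T\bar\zeta}
 \bigl(\kappa|\zeta|^{2\alpha}\e^{\beta|\zeta|^2}\bar\zeta^{-j-1}+T^{-1}f_2\bigr)+f_3 ,
\]
where \(|\nabla^kf_1|+|\nabla^kf_2|\leq C_kr_0^{-J-2-k}\) for all \(k\geq0\), and
\(|f_3|+|\nabla f_3|\leq CT^{-J-1}\e^{T\Re\zeta}\).
\end{enumerate}
The constants may depend on \(\delta\), but not on \(T\).
\end{lemma}

\begin{lemma}[Matching at the solenoids]\label{lem:match}
Let \(u\in\cK_T\) and \(s=\Pi u\). Fix \(j\leq J\) and one \(\Lambda\)-orbit in
\(P\), with the corresponding \(\kappa\) and \(\theta\). Then, in the \(\ell^2\)
norm over this orbit,
\[
 \bigl\|(t_{p,j}-\pi\kappa T^\theta s_{p,j})_p\bigr\|
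 =o\bigl(\tau+T^\theta\|u\|\bigr).
\]
\end{lemma}

\begin{proof}
Take \(f\) from Lemma~\ref{lem:local}, with \(\delta\) to be chosen, and write
\(\chi=\chi_{r_0}\). By item (1), \(\chi\omega_pf\) lies in \(X_1\). By item (2), it
then lies in \(\dom H_0\). Near the support of \(\chi\), the function
\(\e^{-T\zeta}u\) agrees with an element of \(\dom H_0\) and is annihilated by
\(L\). Since \(L\) is symmetric,
\begin{equation}\label{eq:green}
 \ip{\e^{-T\zeta}u}{\omega_p(\chi\cL f+[\cL,\chi]f)}=0 .
\end{equation}
Here
\[
 [\cL,\chi]f=-\partial\chi\,\dbar f
 +\dbar\chi\,(-\partial+\alpha/\zeta+\beta\bar\zeta)f-(\partial\dbar\chi)f .
\]
Insert item (3). The leading terms are those in which a derivative falls on an
exponential. For any \(g\),
\[
 \ip{\e^{-T\zeta}u}{\e^{T\zeta}g}=e_T(p)\ip vg,\qquad
 \ip{\e^{-T\zeta}u}{\e^{T\bar\zeta}g}=\ip ug .
\]
Also \(\omega_p|\zeta|^{2\alpha}\e^{\beta|\zeta|^2}=1/\bar\omega_p\). Dividing
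\eqref{eq:green} by \(-T\), we obtain
\begin{equation}\label{eq:match}
 e_T(p)\ip v{\omega_p\zeta^j\dbar\chi}
 +\kappa T^\theta\int\frac u{\omega_p}\,\zeta^{-j-1}\dbar\chi=\mathcal E_p .
\end{equation}
Test functions belonging to different \(p\) have disjoint supports. So
\eqref{eq:weak} and the bounds in Lemma~\ref{lem:local} give
\[
 \|\mathcal E\|_{\ell^2}\leq
 CT^{-1}r_0^{-C_J}\bigl(\tau+T^\theta\|u\|\bigr)+CT^{-J}\|u\| .
\]
Here and below, the exponent \(C_J\) depends only on \(J\).

By \eqref{eq:gain}, the inner product in \eqref{eq:match} differs from
\(t_{p,j}\) by
\[
 \ip v{D((\chi-\chi_{r_*})\omega_p\zeta^j)}
 =T^{-1}\ip v{L((\chi-\chi_{r_*})\omega_p\zeta^j)} .
\]
By \eqref{eq:weak}, this has \(\ell^2\) norm at most \(CT^{-1}r_0^{-C_J}\tau\).
By Lemma~\ref{lem:leading}, replacing \(u\) by \(s\) changes the integral in
\eqref{eq:match} by at most \(CT^{-c_0}r_0^{-C_J}\|u\|\) in \(\ell^2\). With \(s\)
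in place of \(u\), the integral equals \(-\pi s_{p,j}\) by Cauchy's formula. Choose
\(\delta\) so that \(\delta C_J<\min(c_0,1)\). The lemma follows from
\eqref{eq:phases} and \(T^{-J}\|u\|\leq\tau/T\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the pairs \((p,j)\) with \(0\leq j\leq J\). Since \(0<\alpha_p<1\), a pair
with smaller \(j\) always has a larger exponent \(\theta_{p,j}\). Two pairs have
the same exponent only if they have the same \(j\) and the same \(\alpha_p\), and
then they have the same \(\kappa_{p,j}\). Let \(\mathcal I\) be the finite chain of
sets \(\{(p,j):\theta_{p,j}>x\}\), \(x\in\R\). These sets are initial, and one of
them is
\[
 I_*=\{(p,j):j<n\},\qquad \ker R_{I_*}=\cS_n .
\]
By \eqref{eq:kappa} and the hypothesis on \(E\),
\begin{equation}\label{eq:nonzero}
 \kappa_{p,j}\neq0\qquad\text{for }(p,j)\in I_* .
\end{equation}
For a set \(I\) of pairs, \(s_I\) and \(t_I\) denote the restrictions of
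\((s_{p,j})\) and \((t_{p,j})\) to \(I\).

Fix \(\eta>0\). For \(I\in\mathcal I\), let \(Y_I\subset\cS\) be the spectral
subspace of \(R_I^*R_I\) for the interval \((0,\varepsilon^2)\). If \(|I|<m\), let
\(Z_I\subset\ell^2(I)\) be the spectral subspace of \(R_IR_I^*\) for
\([0,\varepsilon^2)\). Otherwise put \(Z_I=\{0\}\). When \(|I|<m\), the map
\(R_I^*\) is injective by Lemma~\ref{lem:index}. So by Lemma~\ref{lem:dim}(3), we
can fix \(\varepsilon>0\) such that the densities of all the \(Y_I\) and \(Z_I\)
add up to less than \(\eta\). These spaces do not depend on \(T\). Define
\[
 \cK_T'=\{u\in\cK_T:\ \Pi u\perp\cS_n,\ \text{and }\Pi u\perp Y_I,\ t_I\perp Z_I
 \text{ for all }I\in\mathcal I\}.
\]
We claim that \(\cK_T'=\{0\}\) for large \(T\). Given the claim, Lemmas
\ref{lem:dim}, \ref{lem:index} and \ref{lem:twist} yield
\[
 \dimL\cK_0=\dimL\cK_T\leq(m-nN)_++\eta ,
\]
and the theorem follows by letting \(\eta\to0\).

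Suppose that the claim fails. Then there are unit vectors \(u\in\cK_T'\) along a
sequence \(T\to\infty\). Put \(s=\Pi u\). By Lemma~\ref{lem:leading},
\(\|s\|\to1\). After passing to a subsequence, each ratio
\(T^{\theta_{p,j}}/\tau\) has a limit in \([0,\infty]\). Let \(I\), \(I'\) and
\(I''\) be the sets of pairs for which this limit is infinite, finite and
positive, and zero, respectively. Then \(I\in\mathcal I\). If \(I'\) is nonempty,
it consists of the pairs with the largest exponent outside \(I\). Since
\(\|t\|\leq\tau\), Lemma~\ref{lem:match} and \eqref{eq:nonzero} imply
\begin{equation}\label{eq:split}
 \|s_{I\cap I_*}\|\to0,\qquad \|t_{I''}\|=o(\tau).
\end{equation}

Because \(s\) is orthogonal to \(\ker R_{I_*}\) and to \(Y_{I_*}\), we have
\(\|s_{I_*}\|\geq\varepsilon\|s\|\). So \eqref{eq:split} shows that
\begin{equation}\label{eq:proper}
 I\subsetneq I_* .
\end{equation}
It follows that \(I'\subset I_*\) and \(\|s_I\|\to0\). If \(|I|\geq m\), then
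\(R_I\) would be injective, and \(s\perp Y_I\) would give
\(\|s_I\|\geq\varepsilon\|s\|\). Therefore \(|I|<m\).

Now apply \eqref{eq:residue} to \(s\) itself. The contributions of \(I\) and
\(I''\) are \(o(\tau)\), so \(\ip{t_{I'}}{s_{I'}}=o(\tau)\). On \(I'\), the numbers
\(\kappa\neq0\) and \(\theta\) are constant, and \(T^\theta\) is comparable to
\(\tau\). By Lemma~\ref{lem:match},
\[
 \pi\kappa T^\theta\|s_{I'}\|^2=o(\tau).
\]
Thus \(\|s_{I'}\|\to0\). Using Lemma~\ref{lem:match} again, we get
\(\|t_{I'}\|=o(\tau)\).

So \(t\) is \(o(\tau)\) outside \(I\). Applied to all elements of \(\cS\), the
estimate \eqref{eq:residue} then gives \(\|R_I^*t_I\|=o(\tau)\). Since \(|I|<m\)
and \(t_I\perp Z_I\), we have \(\|R_I^*t_I\|\geq\varepsilon\|t_I\|\). Hence
\(\|t\|=o(\tau)\), and \eqref{eq:t} shows that \(\tau\leq2T^{1-4n}\) for large
\(T\). But \(\theta_{p,j}>3-4n\) on \(I_*\), so \(I_*\subset I\). This contradicts
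\eqref{eq:proper} and proves the claim.
\end{proof}

\section{Discussion and future directions}

For a periodic array of solenoids in a uniform field, the index count of
Section~\ref{sec:index} gives the entire point spectrum. No choice of lattice,
positions or fluxes produces an additional flat band. The energy enters the
proof decisively only through the product \(q_j\) in \eqref{eq:kappa}. This is
why a potential supported away from the solenoids cannot create an eigenvalue
off the Landau levels.

Several questions are not addressed here. For irrational \(m\) we determine the
eigenvalues, but not the type of the continuous spectrum. We treat only the
Friedrichs boundary condition, and other self-adjoint extensions would need a
different version of Lemma~\ref{lem:local}. The same is true of potentials that
do not vanish near the solenoids. Finally, we use periodicity of the positions
to align the phases in \eqref{eq:phases}. It would be interesting to know
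whether \eqref{eq:intro-main} holds for randomly placed solenoids, with \(m\) and
\(N\) read as mean densities.

\appendix
\section{Construction of the local solutions}\label{app:local}

We prove Lemma~\ref{lem:local}. Put \(\xi=T\zeta\) and \(\varepsilon=T^{-2}\). Then
\[
 \cL=T^2(\cL_0+\varepsilon\cL_1),\qquad
 \cL_0=(-\partial_\xi+\alpha/\xi)\partial_{\bar\xi},\qquad
 \cL_1=\beta\bar\xi\partial_{\bar\xi}-\mu_0 .
\]
We construct a solution as a formal power series in \(\varepsilon\) and then
truncate it. Write \((x)_i=x(x+1)\cdots(x+i-1)\).

\subsection{A family of entire functions}

Let \(0<a<1\), and let \(R(x)\) be a rational function whose poles are simple and
lie at integers. Define the entire function
\[
 \mathsf E_a[R](\xi)=\sum_{l\geq0}R(l+a)\frac{\xi^l}{l!}.
\]
For \(|\arg(-\xi)|\leq\pi\), we have
\begin{equation}\label{eq:E}
 \mathsf E_a[R](\xi)=\sum_k\Gamma(a-k)(-\xi)^{k-a}\Res_kR+\e^\xi\widehat R(\xi).
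\end{equation}
Here \(\widehat R\) has an asymptotic expansion in decreasing integer powers of
\(\xi\) as \(|\xi|\to\infty\). The expansion is uniform and may be differentiated.
Its leading term is the leading term of \(R(\xi)\) at infinity.

Indeed, if \(R\) is a polynomial, then so is \(\widehat R\). If \(R=1/(x-k)\), then
\[
 \mathsf E_a[R](\xi)=(-\xi)^{k-a}\bigl(\Gamma(a-k)-\Gamma(a-k,-\xi)\bigr).
\]
The incomplete gamma function satisfies
\(\Gamma(s,y)\sim y^{s-1}\e^{-y}(1+(s-1)/y+\cdots)\), uniformly on closed
subsectors of \(|\arg y|<3\pi/2\) \cite[Secs.~8.7 and 8.11]{DLMF}. Partial
fractions give \eqref{eq:E} in general. To identify the leading term, let
\(\xi\to+\infty\). Then \(\e^{-\xi}\mathsf E_a[R](\xi)\) is the mean of \(R(l+a)\)
under the Poisson law with parameter \(\xi\), which is \(R(\xi)(1+o(1))\).

\subsection{Formal solutions}

Let
\[
 A_i(x)=\frac{q_i}{i!\,(x+1)_i},\qquad
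 B_i(x)=\frac{\prod_{k=0}^{i-1}(\beta(x+k)-\mu_0)}{i!\,(x+1)_i}.
\]
On monomials,
\[
 \cL_0(\xi^a\bar\xi^{a'})=-a'(a-\alpha)\xi^{a-1}\bar\xi^{a'-1},\qquad
 \cL_1(\xi^a\bar\xi^{a'})=(\beta a'-\mu_0)\xi^a\bar\xi^{a'}.
\]
Hence \(\cL_0+\varepsilon\cL_1\) annihilates each of the series
\[
 \xi^l\sum_i\varepsilon^i|\xi|^{2i}A_i(l-\alpha)\quad(l\geq1),\qquad
 |\xi|^{2\alpha}\bar\xi^l\sum_i\varepsilon^i|\xi|^{2i}B_i(l+\alpha)\quad(l\geq0).
\]
Let \(S\) and \(R\) be formal power series in \(\varepsilon\) whose coefficients are
rational functions of \(x\) with simple poles. We allow poles at positive
integers for \(S\), and at nonnegative integers for \(R\). Summing over \(l\) gives
the formal solution
\begin{equation}\label{eq:F}
 \sum_{i\geq0}\varepsilon^iF_i:=
 \sum_{i\geq0}\varepsilon^i|\xi|^{2i}
 \Bigl(\xi\,\mathsf E_{1-\alpha}[A_iS/x](\xi)
 +|\xi|^{2\alpha}\mathsf E_\alpha[B_iR](\bar\xi)\Bigr).
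\end{equation}
Each \(F_i\) has the form required in item (1) of the lemma.

Insert \eqref{eq:E} into \eqref{eq:F}. The residue terms add up to
\((-\xi)^\alpha\Theta\), where \(\Theta\) is a power series in \(\varepsilon\) whose
coefficients are polynomials in \(\xi\) and \(\bar\xi\). The other terms decay
exponentially in the sector \(|\arg(-\xi)|<\pi/4\). Therefore
\((-\xi)^\alpha\Theta\) is itself a formal solution. Writing
\(\Theta=\sum\Theta_{k,l}\xi^k\bar\xi^l\), this means that
\[
 (k+1)(l+1)\Theta_{k+1,l+1}=\varepsilon(\beta l-\mu_0)\Theta_{k,l}.
\]
So \(\Theta=0\) as soon as all \(\Theta_{0,k}\) and \(\Theta_{k,0}\) vanish.

Only two terms contribute to \(\Theta_{0,k}\). They come from the pole of \(R\) at
\(k\) and from the pole of \(A_kS/x\) at \(-k\). The residue at the second pole is
\((-1)^kq_kS(-k)/(k!)^2\). Thus \(\Theta_{0,k}=0\) is equivalent to
\begin{equation}\label{eq:cond1}
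 \Res_kR=a_kq_k\,\varepsilon^kS(-k),\qquad
 a_k=\frac{(-1)^k\Gamma(1-\alpha+k)}{(k!)^2\,\Gamma(\alpha-k)}\neq0\qquad(k\geq0).
\end{equation}
Likewise, for \(k\geq1\), the coefficient \(\Theta_{k,0}\) comes from the pole of
\(S/x\) at \(k\) and the pole of \(B_kR\) at \(-k\). It vanishes if and only if
\begin{equation}\label{eq:cond2}
 \Res_kS=b_k\,\varepsilon^kR(-k),\qquad
 b_k=\frac{k\,\Gamma(\alpha+k)}{\Gamma(1-\alpha-k)}\Res_{-k}B_k\qquad(k\geq1).
\end{equation}

\subsection{Cancelling the residue terms}

We find a solution of \eqref{eq:cond1}--\eqref{eq:cond2} of the form
\begin{equation}\label{eq:SR}
 S=(x)_j+\sum_{i\geq1}\varepsilon^iS_i,\qquad
 R=\varepsilon^j\Bigl(\frac\kappa{x(x-1)\cdots(x-j)}+\sum_{i\geq1}\varepsilon^iR_i\Bigr),
\end{equation}
where \(S_i=O(x^{j-1})\) and \(R_i=O(x^{-j-1})\) at infinity.

If \(q_j=0\), take \(S=(x)_j\) and \(R=0\). This works because \(S(-k)=0\) for
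\(k<j\), and \(q_k=0\) for \(k\geq j\).

Suppose that \(q_j\neq0\), so that \(q_k\neq0\) for all \(k\leq j\). Given \(S\),
put
\[
 c_k=a_kq_k\,\varepsilon^{k-j}S(-k)\qquad(k\geq j).
\]
Determine \(c_0,\dots,c_{j-1}\) from the Vandermonde system
\(\sum_{k\geq0}c_kk^l=0\), \(0\leq l<j\), and set
\[
 R=\varepsilon^j\sum_{k\geq0}\frac{c_k}{x-k}.
\]
Each coefficient of \(R\) has finitely many poles and is \(O(x^{-j-1})\). Next, let
\(S'\) have simple poles at the positive integers, with residues given by the
right side of \eqref{eq:cond2}. Choose its polynomial part to be monic of degree
\(j\) and such that
\[
 S'(-k)=\frac{\varepsilon^{j-k}c_k}{a_kq_k}\qquad(0\leq k<j).
\]
Then \(S'=(x)_j+\varepsilon\Psi(S)\), where \(\Psi\) is linear over
\(\C[[\varepsilon]]\). The equation \(S'=S\) can therefore be solved order by
order, and its solution satisfies \eqref{eq:cond1}--\eqref{eq:cond2}. At
\(\varepsilon=0\) we have \(c_k=0\) for \(k>j\), and
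\[
 c_j=a_jq_j(-1)^jj!=\kappa/j! .
\]
Together with the decay at infinity, this gives the leading term of \(R\) in
\eqref{eq:SR}.

\subsection{Truncation}

With this choice of \(S\) and \(R\), only the exponential terms of \eqref{eq:E}
remain in \eqref{eq:F}. Choose an integer \(M\) with \(2\delta(M-J)\geq J+2\), and
set
\[
 f(\zeta)=T^{-j}\sum_{i<M}\varepsilon^iF_i(T\zeta).
\]
By \eqref{eq:E} and \eqref{eq:SR},
\(|\cL_1F_i|\leq C(1+|\xi|)^{j+2i+2}\e^{\Re\xi}\). So for \(|\zeta|\leq r_0\),
\[
 |\cL f|=T^{2-j}\varepsilon^M|\cL_1F_{M-1}|
 \leq CT^2r_0^{2M}\e^{T\Re\zeta}\leq CT^{-J}\e^{T\Re\zeta}.
\]
This is item (2).

On the annulus, \(|\xi|\geq T^{1/2}/2\). Replace each of the finitely many
functions \(\widehat{\,\cdot\,}\) from \eqref{eq:E} by a long partial sum of its
asymptotic series. The total error \(f_3\) then satisfies the bound in item (3).
Note that \(\varepsilon|\xi|^2=|\zeta|^2\), that \(A_i=O(x^{-i})\), and that
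\(B_i\to\beta^i/i!\) at infinity.

By \eqref{eq:SR}, the coefficient of \(\e^{T\zeta}\) is \(\zeta^j\) plus a finite
linear combination of terms
\[
 \zeta^j\,\varepsilon^k|\zeta|^{2i}(T\zeta)^{-l},\qquad i,k\geq0,\ l\geq1 .
\]
These terms make up \(T^{-1}f_1\). The coefficient of \(\e^{T\bar\zeta}\) is
\(T^{2\alpha-1-4j}|\zeta|^{2\alpha}\bar\zeta^{-j-1}\) times a finite linear
combination of terms
\[
 \varepsilon^k|\zeta|^{2i}(T\bar\zeta)^{-l},\qquad i,k,l\geq0 .
\]
The terms with \(k=l=0\) add up to \(\kappa\sum_{i<M-j}(\beta|\zeta|^2)^i/i!\).
This sum differs from \(\kappa\e^{\beta|\zeta|^2}\) by \(|\zeta|^{2(M-j)}\) times a
smooth function, and \(r_0^{2(M-j)}\leq T^{-1}\). That difference and the terms
with \(k+l\geq1\) give \(T^{-1}f_2\). The bounds on the derivatives of \(f_1\) and
\(f_2\) follow from these expressions. This proves item (3). \qed

\end{document}
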